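\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\eb}{\bar{\eta}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Spec}{Spec}
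\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}

\title{\Large Comparison of Mirkovi\'c--Vilonen bases\\ in equal and mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mirkovi\'c--Vilonen cycles in the affine Grassmannian of a split reductive group define bases of the irreducible representations of the dual group and of their tensor products.
These bases can be constructed from a Laurent series field of any characteristic, and also from a $p$-adic field.
We prove that they all coincide, for every group and every residue characteristic.
To do so, we show that a Mirkovi\'c--Vilonen cycle stays irreducible under reduction modulo any prime, and under the degeneration of the Witt vector affine Grassmannian to the equal characteristic one.
\end{abstract}

\section{Introduction}
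Let $G$ be a split connected reductive group.
Let $\cK$ be either a field $k'(\!(t)\!)$ with $k'$ algebraically closed, or the completed maximal unramified extension $\breve F$ of a finite extension $F$ of $\QQ_p$.
For a prime $\ell$ invertible in the residue field, there is the geometric Satake equivalence
\[
\mathrm{Perv}_{L^+G}(\Gr_{\cK},\Qlb)\simeq \mathrm{Rep}(\wh G_{\cK}),
\]
where $\wh G_{\cK}$ is a dual group of $G$, with maximal torus $\wh T$.
See \cite{MV}, \cite{Zhueq} for the first case and \cite{Zhumixed} for the second.

The equivalence also produces bases of representations.
Let $\ul=(\lambda_1,\dots,\lambda_n)$ be a sequence of dominant cocharacters, and let $V_{\ul,\cK}=V_{\lambda_1,\cK}\otimes\dots\otimes V_{\lambda_n,\cK}$ be the corresponding tensor product of irreducible representations.
Each weight space of $V_{\ul,\cK}$ is the top compactly supported cohomology of the preimage of a semi-infinite orbit in a convolution variety.
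The irreducible components of this preimage are the Mirkovi\'c--Vilonen (MV) cycles, and the resulting basis is the MV basis.
It is introduced in \cite{MV} for $n=1$ and in \cite{GS} for general $n$, see also \cite{BKK}, \cite{BGL}.
When $\cK=\breve F$ the cycles are perfect schemes, so each basis vector is defined only up to a power of $p$.

It is natural to ask whether this basis depends on $\cK$.
Its combinatorics does not: the MV cycles realize the same crystal in each case (\cite{BG}, \cite{GL}, \cite[\S 3]{XZ}), and \cite{CvdHS} constructs cell decompositions of the intersections of Schubert cells with semi-infinite orbits over $\ZZ$.
However, the crystal does not determine the basis.
For example, the MV basis differs from the dual semicanonical basis in types $A_5$ and $D_4$ by the appendix of \cite{BKK}.
Spreading out compares $\CC(\!(t)\!)$ with $\ol{\mathbb F}_p(\!(t)\!)$, but only when $p$ is large in terms of $\ul$.
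We know of no earlier comparison for general $G$ and all $\ul$ at any fixed $p$.
Our main theorem answers the question for all $G$, $\ul$ and $\cK$:

\begin{thm}\label{thm:main}
There exist an isomorphism $\iota\colon \wh G_{\cK}\simeq \wh G_{\CC(\!(t)\!)}$ which is the identity on $\wh T$, and $\iota$-equivariant isomorphisms $\phi_\lambda\colon V_{\lambda,\cK}\simeq V_{\lambda,\CC(\!(t)\!)}$ for all dominant $\lambda$, such that for every $\ul$ the isomorphism
\[
\phi_{\lambda_1}\otimes\dots\otimes\phi_{\lambda_n}\colon V_{\ul,\cK}\simeq V_{\ul,\CC(\!(t)\!)}
\]
maps the MV basis onto the MV basis.
When $\cK=\breve F$, this is understood up to the above ambiguity by powers of $p$.
\end{thm}

Thus the results on the MV basis obtained over $\CC$ apply to the basis defined by the Witt vector affine Grassmannian.
The same holds for the bases of multiplicity spaces, which are studied in \cite{FKK} over $\CC$ and used in \cite{XZ} in mixed characteristic:

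\begin{cor}\label{cor:Satake}
For a dominant cocharacter $\nu$, the basis of $\Hom_{\wh G}(V_{\ul},V_\nu)$ given by the irreducible components of the expected dimension in the convolution fiber is independent of $\cK$, in the sense of Theorem \ref{thm:main}.
\end{cor}

We deduce Theorem \ref{thm:main} from a statement about cycles in two families of affine Grassmannians.
The first is the usual family over $\ZZ$.
The second is due to Bando \cite{Ban1}.
It is attached to the rings $W_{\mathcal O_F}(R)[[t]]/(\pi-[a]t)$, where $\pi$ is a uniformizer of $F$, and it is of mixed characteristic for $a\ne0$ and of equal characteristic for $a=0$.

\begin{thm}\label{thm:cycles}
Let $p$ be any prime number.
\begin{enumerate}
\item Every MV cycle over $\ol\QQ$ is defined over $\QQ$.
The fiber over $\ol{\mathbb F}_p$ of its closure over $\ZZ$ is irreducible and generically reduced.
\item In the second family, the closure of every MV cycle of the generic fiber has an irreducible fiber at $a=0$.
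\end{enumerate}
In both cases this gives a bijection between the MV cycles of the generic fiber and those of the special fiber.
\end{thm}

The cohomology groups in question are known to be constant in both families.
This only says that the specialization of cycles is given by an invertible matrix.
It leaves open the possibility that the limit of one cycle contains several.
Such behavior does occur for naturally defined cycles.
For instance, the conormal variety of the plane curve $u\mapsto(u^p,u^{p+1})$ is the image of $\{p\xi_1+(p+1)u\xi_2=0\}$, which acquires a second component modulo $p$.
Theorem \ref{thm:cycles} excludes this for Schubert varieties of type $A$, and has the following consequence:

\begin{cor}\label{cor:CC}
On the flag variety of $\mathrm{GL}_n$ over an algebraically closed field, the multiplicities in the characteristic cycles of the intersection complexes of Schubert varieties do not depend on the characteristic of the field.
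\end{cor}

The proof of Theorem \ref{thm:cycles} goes as follows.
We map the arcs of a Bott--Samelson cell to the convolution variety.
An MV cycle is then determined by the orders in $t$ of the cluster variables along a generic loop above it.
This is a version, valid over our bases, of the tropical parametrizations of Kamnitzer \cite{Kam} and Goncharov--Shen \cite{GS}.
A specialization of cycles gives a loop with coefficients in a valuation ring, and hence functions on a punctured non-archimedean disc.
In the second family, this is the disc of Fargues--Fontaine \cite{FF}.
The orders can jump only if these functions have zeros.
Each zero satisfies an equation coming from an exchange relation.
When we multiply these equations over a suitable set of outermost zeros, the interactions between the zeros cancel by skew-symmetry.
What remains contradicts the genericity of the leading coefficients.
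This last step is an algebraic form of the principle that a generic broken line can bend only on a wall that it crosses, which appears in \cite{GHKK} and, for non-archimedean curves in residue characteristic zero, in \cite{KY}.

\subsubsection*{Plan of paper}
\S\ref{sec:prelim} sets up the two families and recalls the MV basis.
\S\ref{sec:BS} treats the coordinates on Bott--Samelson cells, and \S\ref{sec:rigid} proves the rigidity of orders over a valuation ring.
Theorem \ref{thm:cycles} is proved in \S\ref{sec:cycles}.
We derive Theorem \ref{thm:main} and Corollary \ref{cor:Satake} in \S\ref{sec:bases}, and Corollary \ref{cor:CC} in \S\ref{sec:CC}.

\section{Notation and Preliminaries}\label{sec:prelim}
\subsection{Fundamental notation}
We regard $G$ as a pinned group over $\ZZ$, with maximal torus $T$ and opposite maximal unipotent subgroups $N$ and $N^-$.
Let $\alpha_i$ $(i\in I)$ be the simple roots, $\rho$ the half sum of the positive roots, and $w_0$ the longest element of the Weyl group.
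Choose positive integers $\sigma_i$ such that
\begin{equation}\label{eqn:symm}
\sigma_i\langle\alpha_i,\alpha_{i'}^\vee\rangle=\sigma_{i'}\langle\alpha_{i'},\alpha_i^\vee\rangle .
\end{equation}

Let $G^{\mathrm{sc}}$ be the simply-connected cover of the derived group, with fundamental weights $\omega_i$.
We use the same symbol for an element of $G^{\mathrm{sc}}$ and its image in $G$.
The pinning gives homomorphisms $\varphi_i\colon\mathrm{SL}_2\to G^{\mathrm{sc}}$.
Put
\[
B_i(y):=\varphi_i\begin{pmatrix}y&-1\\1&0\end{pmatrix},\qquad \bar s_i:=B_i(0),
\]
and let $\bar w_0$ be the product of the $\bar s_i$ along a reduced word of $w_0$.
Let $\Delta_i\in\ZZ[G^{\mathrm{sc}}]$ be the principal minor.
It is characterized by $\Delta_i(u^-hu)=\omega_i(h)$ for $u^-\in N^-$, $u\in N$ and $h$ in the maximal torus.
Put
\[
\Pi_i:=\prod_{i'\ne i}\Delta_{i'}^{-\langle\alpha_i,\alpha_{i'}^\vee\rangle}.
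\]
By \cite[Theorem 1.17]{FZ}, we have
\begin{equation}\label{eqn:FZ}
\Delta_i(g)\Delta_i(\bar s_i^{-1}g\bar s_i)-\Delta_i(\bar s_i^{-1}g)\Delta_i(g\bar s_i)=\Pi_i(g).
\end{equation}

\subsection{Two families of discs}
Fix a prime number $p$ and put $k=\ol{\mathbb F}_p$.
We treat the following two cases together.
\begin{itemize}
\item[(E)] Let $\mathcal V$ be the strict henselization of $\ZZ_{(p)}$.
For a $\mathcal V$-algebra $R$, put $\DD(R)=R[[t]]$, and write $[c]=c$ for $c\in R$.
\item[(M)] Let $F$ be a finite extension of $\QQ_p$ with a uniformizer $\pi$ and with residue field embedded in $k$.
Let $\mathcal V$ be the perfection of the henselization of $k[a]$ at $a=0$.
For a perfect $\mathcal V$-algebra $R$, put
\[
\DD(R)=W_{\mathcal O_F}(R)[[t]]/(\pi-[a]t),
\]
where $[-]$ is the Teichm\"uller lift.
\end{itemize}
In case (M), all test rings and schemes are perfect.
Affine spaces, smoothness and projectivity are then meant up to perfection.

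Put $\KK(R)=\DD(R)[1/t]$.
In both cases $\DD(R)$ is $t$-torsion free and $t$-adically complete, and $\DD(R)/t=R$, see \cite[\S 2.2]{Ban1} for (M).
Hence each $f\in\KK(R)$ has a unique expansion $f=\sum_{j\gg-\infty}[c_j]t^j$.
We call $c_j$ the digit of degree $j$, and write $\ord f$ for the least $j$ with $c_j\neq0$.
By functoriality in $R$, a digit of a sum, a product or the inverse of a unit of $\DD(R)$ is a regular function of finitely many digits of the arguments.

Put $S=\Spec\mathcal V$, with closed point $s$ and geometric generic point $\eb$.
At $s$, the ring $\DD$ is $k[[t]]$.
At $\eb$, it is $\ol\QQ[[t]]$ in case (E) and $W_{\mathcal O_F}(\ol{k(a)})$ in case (M).

\subsection{Affine Grassmannians and MV cycles}\label{ssc:Gr}
For a group scheme $H$, put $L^+H(R)=H(\DD(R))$ and $LH(R)=H(\KK(R))$.
The affine Grassmannian $\Gr=LG/L^+G$ is ind-projective over $S$.
In case (M) it is a pullback of the Grassmannian of \cite[\S 2, \S 3]{Ban1}, formed with the uniformizer $-\pi$.
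The proof of projectivity there builds on \cite{BS}.

For a dominant cocharacter $\lambda$, let $\Gr^\lambda$ be the $L^+G$-orbit of $t^\lambda$ and $\Gr^{\le\lambda}$ its closure.
The orbit is smooth over $S$ of relative dimension $\langle2\rho,\lambda\rangle$.
It maps to a partial flag variety $G/Q_\lambda$ with $N^-\subset Q_\lambda$.
The preimage $\Omega^\lambda\subset\Gr^\lambda$ of the open $N$-orbit is the $L^+N$-orbit of $t^\lambda$, and the root subgroup coordinates give an isomorphism
\begin{equation}\label{eqn:opencell}
L^+N\simeq\Omega^\lambda\times_S t^\lambda (L^+N)t^{-\lambda}
\end{equation}
over $\Omega^\lambda$.
The base point of $G/Q_\lambda$ lies in the open $N$-orbit and in the closure of every $N^-$-orbit.
Therefore, on geometric fibers,
\begin{equation}\label{eqn:meets}
\text{every $L^+N^-$-orbit in $\Gr^\lambda$ meets $\Omega^\lambda$.}
\end{equation}

Let $\Sigma_\mu$ be the $LN$-orbit of $t^\mu$.
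It is open in the closed subset $\Sigma_{\le\mu}=\bigcup_{\mu'\le\mu}\Sigma_{\mu'}$ of $\Gr$.
Fix $\ul=(\lambda_1,\dots,\lambda_n)$, put $|\ul|=\sum_r\lambda_r$, and fix a weight $\mu$ of $V_{\ul}$.
Consider the convolution varieties
\[
X=\Gr^{\lambda_1}\tilde\times\cdots\tilde\times\,\Gr^{\lambda_n}\subset\ol X=\Gr^{\le\lambda_1}\tilde\times\cdots\tilde\times\,\Gr^{\le\lambda_n}.
\]
We write their points as tuples $(L_1,\dots,L_n)$ of points of $\Gr$, and let $\pr\colon\ol X\to\Gr$ be the last projection.
Put
\[
Y=X\cap\pr^{-1}(\Sigma_\mu),\qquad Y^+=\pr^{-1}(\Sigma_{\le\mu}),\qquad d=\langle\rho,|\ul|+\mu\rangle .
\]
For $x\in\{s,\eb\}$, the MV cycles over $x$ are the irreducible components of $Y_x$.
We use the following facts.
\begin{itemize}
\item The fiber $Y_x$ has pure dimension $d$, and $\dim(Y_x^+\setminus Y_x)<d$.
\item The number of MV cycles over $x$ is the dimension of the weight space $V_{\ul}(\mu)$.
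\end{itemize}
For $n=1$, see \cite[\S 3, \S 7]{MV}, \cite[\S 5.3]{Zhueq} and \cite[\S 2.2]{Zhumixed}.
The general case follows by decomposing $Y_x$ into twisted products, as in \cite[Proposition 2.2]{BGL}.

\subsection{MV bases}\label{ssc:MVbasis}
Let $\Sat_x$ be the category of $L^+G$-equivariant perverse $\Qlb$-sheaves on $\Gr_x$, and put $H=H^*(\Gr_x,-)$.
The monoidal structure on $H$ is induced by the cup product map
\begin{equation}\label{eqn:cup}
H^*_{L^+G}(\Gr_x,\cA)\otimes H^*_{L^+G}(\Gr_x,\cA')\to H^*_{L^+G}(\Gr_x,\cA\star\cA')
\end{equation}
through the surjections from equivariant to ordinary cohomology \cite[\S 2.3]{Zhumixed}.
In equal characteristic it agrees with the one defined by fusion \cite[\S 5.2]{Zhueq}.
The dual group is $\mathrm{Aut}^\otimes(H)$, and $V_\lambda=H(\IC_\lambda)$.

For $\cA\in\Sat_x$, the complex $R\Gamma_c(\Sigma_{\mu,x},\cA)$ is concentrated in degree $\langle2\rho,\mu\rangle$.
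The filtration of $\Gr_x$ by semi-infinite orbits identifies $H(\cA)$ with the direct sum of these cohomology groups, and this is the weight decomposition for $\wh T$.
For $\cA=\IC_{\lambda_1}\star\dots\star\IC_{\lambda_n}$, extension by zero from $X_x$ gives an isomorphism
\begin{equation}\label{eqn:MViso}
H^{2d}_c(Y_x,\Qlb)\simeq V_{\ul}(\mu).
\end{equation}

We fix a trivialization of $\Qlb(1)$ on $S$.
Another choice multiplies the vectors below by $c^{\,d}$ for a constant $c$, which can be absorbed into $\iota$ and $\phi_\lambda$.
Each MV cycle $Z$, with its reduced structure, defines a trace map $\int_Z\colon H_c^{2d}(Y_x,\Qlb)\to\Qlb$.
These maps form a basis of the dual space, and the MV basis $(b_Z)$ is the basis dual to it.
(The papers \cite{BKK} and \cite{BGL} work with fundamental classes, that is, with the dual bases.
Theorem \ref{thm:main} is the same statement in either convention.)
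For a perfect scheme $Z$, the map $\int_Z$ is defined using a finite type model, and a change of model multiplies it by a power of $p$.

\section{Loops in Bott--Samelson cells}\label{sec:BS}
This section collects the identities that we need on Bott--Samelson cells, and describes the loops with prescribed orders.

\subsection{Cluster variables}
Let $(i_1,\dots,i_m)$ be a word in $I$, not necessarily reduced.
For indeterminates $y_1,\dots,y_m$, put
\[
g_j=B_{i_1}(y_1)\cdots B_{i_j}(y_j),\qquad f_j=\Delta_{i_j}(g_j),\qquad h_j=\Delta_{i_j}(g_{j-1}\bar s_{i_j}),
\]
where $g_0=1$.
Let $j^-$ (resp.~$j^+$) be the previous (resp.~next) position of the letter $i_j$.
If there is none, put $j^-=0$ (resp.~$j^+=\infty$).
We set $f_0=1$.
The index $j$ is called frozen if $j^+=\infty$, and mutable otherwise.

By letting $B_i(y)$ act on highest weight vectors, we obtain
\begin{equation}\label{eqn:rec}
\begin{gathered}
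\Delta_i(gB_i(y))=y\Delta_i(g)+\Delta_i(g\bar s_i),\qquad \Delta_i(gB_i(y)\bar s_i)=-\Delta_i(g),\\
\Delta_{i'}(gB_i(y))=\Delta_{i'}(g)\quad(i'\ne i).
\end{gathered}
\end{equation}
In particular, $\Delta_i(g_j)=f_l$, where $l$ is the last position of $i$ in $(i_1,\dots,i_j)$, or $l=0$ if there is none.
We also have
\begin{equation}\label{eqn:triangular}
f_j=f_{j^-}\,y_j+h_j,\qquad f_{j^-},\,h_j\in\ZZ[y_1,\dots,y_{j-1}].
\end{equation}

For a mutable $j$ and $1\le l\le m$, define
\[
\varepsilon_{jl}=
\begin{cases}
\pm1&\text{if }l=j^{\pm},\\
-\langle\alpha_{i_j},\alpha_{i_l}^\vee\rangle\,(\mathbf 1_{l<j<l^+}-\mathbf 1_{l<j^+<l^+})&\text{if }i_l\ne i_j,\\
0&\text{otherwise}.
\end{cases}
\]
Then $\varepsilon_{jj}=0$, and for $i=i_j$ we have
\begin{equation}\label{eqn:yhat}
\prod_{l\neq j} f_l^{\varepsilon_{jl}}=\frac{f_{j^+}\,\Pi_i(g_j)}{f_{j^-}\,\Pi_i(g_{j^+})}.
\end{equation}
Up to conventions, these data form the seed of \cite{BFZ} and \cite{SW}.
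We only need the following properties, and we prove them directly.

\begin{lemm}\label{lemm:cluster}
\begin{enumerate}
\item For mutable $j$ and $l$, we have $\sigma_{i_j}\varepsilon_{jl}=-\sigma_{i_l}\varepsilon_{lj}$.
\item The vectors $(\varepsilon_{jl})_l\in\ZZ^m$, for $j$ mutable, are linearly independent.
\item At a point of $\Aff^m_{\QQ}$ where at most one of $f_1,\dots,f_{j-1}$ vanishes, $f_{j^-}$ and $h_j$ do not both vanish.
\item Let $j$ be mutable.
At a point of $\Aff^m_\QQ$ where $f_j=0$ and $f_l\ne0$ for all $l\ne j$, we have $\prod_{l\ne j}f_l^{\varepsilon_{jl}}=-1$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) The case $i_j=i_l$ is clear.
Otherwise $j,j^+,l,l^+$ are distinct.
The number $\mathbf 1_{l<j<l^+}-\mathbf 1_{l<j^+<l^+}$ is $1$ if $l<j<l^+<j^+$, is $-1$ if $j<l<j^+<l^+$, and is $0$ in the other cases.
Now use (\ref{eqn:symm}).

(2) The last nonzero entry of $(\varepsilon_{jl})_l$ is at $l=j^+$, and $j\mapsto j^+$ is injective on mutable indices.

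(3) Put $i=i_j$.
If both vanish, then (\ref{eqn:FZ}) at $g_{j-1}$ gives $\Pi_i(g_{j-1})=0$.
Hence $f_l=0$ for some $l<j$ with $i_l\ne i$, in addition to $f_{j^-}=0$.

(4) Put $i=i_j$.
At the given point, $\Delta_i(g_j)=\Delta_i(g_{j^+-1})=0$.
By (\ref{eqn:rec}), we have
\[
\Delta_i(g_j\bar s_i)=-f_{j^-},\qquad\Delta_i(g_{j^+-1}\bar s_i)=f_{j^+},\qquad \Pi_i(g_{j^+-1})=\Pi_i(g_{j^+}),
\]
and $\Delta_i(\bar s_i^{-1}g_j)=\Delta_i(\bar s_i^{-1}g_{j^+-1})$.
Write $c$ for this last value.
Then (\ref{eqn:FZ}) at $g_j$ and at $g_{j^+-1}$ gives
\[
c\,f_{j^-}=\Pi_i(g_j),\qquad -c\,f_{j^+}=\Pi_i(g_{j^+}).
\]
The claim follows from (\ref{eqn:yhat}).
\end{proof}

\subsection{Loops with prescribed orders}
For $q\in\ZZ^m$, put $|q|=\sum_{j\text{ frozen}}q_j$ and
\[
C_q(R)=\{y\in\KK(R)^m\mid f_j(y)\in t^{q_j}\DD(R)^\times\text{ for all }j\}.
\]
For $y\in C_q(R)$, let $u_j\in R^\times$ be the digit of degree $q_j$ of $f_j(y)$.
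For $M>0$, we regard $J_M=(t^{-M}\DD/t^M\DD)^m$ as an affine space over $S$ by means of the digits.

\begin{lemm}\label{lemm:Cq}
For sufficiently large $M$, the functor $C_q$ is contained in $(t^{-M}\DD)^m$ and is the preimage of a locally closed subscheme $C_{q,M}\subset J_M$.
There is an isomorphism
\[
C_{q,M}\simeq\mathbb G_{m,S}^m\times_S\Aff_S^{mM-|q|-m}
\]
whose first $m$ coordinates are $u_1,\dots,u_m$.
\end{lemm}
\begin{proof}
Put $q_0=0$ and $\partial_j=q_j-q_{j^-}$, so that $\sum_j\partial_j=|q|$.
Suppose that $y_1,\dots,y_{j-1}$ satisfy the first $j-1$ conditions, and put $\psi_j=-h_j(y)/f_{j^-}(y)$.
By (\ref{eqn:triangular}), the $j$-th condition is $y_j-\psi_j\in t^{\partial_j}\DD(R)^\times$.
It says that $y_j$ and $\psi_j$ have the same digits in degrees less than $\partial_j$, and that the difference $u'_j$ of their digits of degree $\partial_j$ is invertible.

Thus $C_q$ has free coordinates consisting of the units $u_j'$ and the digits of the $y_j$ in degrees greater than $\partial_j$.
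By induction on $j$, the order of $\psi_j$ is bounded below in terms of $q$, and each digit of $\psi_j$ is a regular function of finitely many of these coordinates.
The conditions involve only finitely many digits of the $\psi_j$.
For large $M$, they therefore define a locally closed subscheme of $J_M$ with $\sum_j(M-\partial_j)$ free coordinates.
Finally, $u_j=u_{j^-}u_j'$, where $u_0=1$.
\end{proof}

\section{Rigidity of orders over a valuation ring}\label{sec:rigid}
In this section, $K$ is an algebraically closed field, complete for a nontrivial non-archimedean absolute value.
We write $R$ for its valuation ring, $\fm$ for the maximal ideal and $\kappa$ for the residue field.
We assume that an injective local homomorphism $\mathcal V\to R$ is given.

The ring $A=\DD(R)\subset\DD(K)$ is a local domain with residue field $\kappa$.
We write $f\mapsto\bar f$ for the reduction $A[1/t]\to\KK(\kappa)=\kappa(\!(t)\!)$.
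Then $\ord f\le\ord\bar f$.

\subsection{Zeros of functions on the disc}
\begin{lemm}\label{lemm:Weierstrass}
\begin{enumerate}
\item For $z\in\fm\setminus\{0\}$, the ring $A/(t-[z])$ is the valuation ring of a valued field $K_z$ of characteristic zero with $|K_z^\times|=|K^\times|$.
If $f(z)\in K_z$ denotes the image of $f\in A[1/t]$, then $|[c](z)|=|c|$ for $c\in R$.
\item Let $f\in A[1/t]$ with $\bar f\ne0$, and put $o=\ord f$ and $q=\ord\bar f$.
Then
\[
f=t^o\,U\prod_{r=1}^{q-o}(t-[z_r])
\]
with $z_r\in\fm\setminus\{0\}$ and $U\in A^\times$.
The image of $U$ in $\kappa$ is the leading coefficient of $\bar f$.
\end{enumerate}
\end{lemm}
\begin{proof}
In case (E), we have $K_z=K$, and (2) is the Weierstrass preparation theorem.

In case (M), put $A_{\inf}=W_{\mathcal O_F}(R)$.
We use two results of Fargues--Fontaine \cite[\S 2.2, Th\'eor\`eme 2.4.1]{FF}.
First, for $w\in\fm\setminus\{0\}$, the ring $A_{\inf}/(\pi-[w])$ is the valuation ring of an untilt of $K$ over $F$.
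This field has the same value group as $K$, and the image of $[c]$ has absolute value $|c|$.
Second, suppose that $\xi=\sum_j[c_j]\pi^j\in A_{\inf}$ is primitive of degree $q$, that is, $c_0\ne0$, $c_0,\dots,c_{q-1}\in\fm$ and $c_q\in R^\times$.
Then $\xi$ is a unit times a product of $q$ elements of the form $\pi-[w]$ with $w\in\fm\setminus\{0\}$.

Part (1) follows from the first result, since $A/(t-[z])=A_{\inf}/(\pi-[az])$.

For (2), we may assume that $o=0$ and $q>0$.
Write $f=\sum_j[c_j]t^j$ and choose $\varpi\in\fm\setminus\{0\}$ dividing $c_0,\dots,c_{q-1}$.
The ring $A_{\inf}$ is $[\varpi]$-adically complete.
By Weierstrass preparation in $A_{\inf}[[t]]$, the series $\sum_j[c_j]t^j$ is a unit times
\[
Q(t)=t^q+\sum_{j<q}\beta_jt^j,\qquad \beta_j\in[\varpi]A_{\inf}.
\]
Here $\beta_0$ is a unit times $[c_0]$.
In $A$, the element $[a]^qQ(t)$ is equal to the image of
\[
\xi=\pi^q+\sum_{j<q}\beta_j[a]^{q-j}\pi^j\in A_{\inf}.
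\]
Since $a\ne0$ in $R$, the element $\xi$ is primitive of degree $q$.
Hence it is a unit times $\prod_r(\pi-[w_r])$.
In the untilt attached to $w_r$, the element $\pi/[a]$ is a root of $Q$, so its absolute value $|w_r|/|a|$ is less than $1$.
Put $z_r=w_r/a\in\fm\setminus\{0\}$.
Then $\pi-[w_r]=[a](t-[z_r])$ in $A$.
Cancelling $[a]^q$ gives the factorization, and reducing it to $\kappa[[t]]$ gives the last assertion.
\end{proof}

Let $v_0$ be a valuation of $\kappa$.
Let $v\colon K^\times\to\Gamma$ be the composite valuation, whose valuation ring is the preimage in $R$ of the valuation ring of $v_0$.
On $R^\times$, the valuation $v$ is the pullback of $v_0$, and we have $\Gamma/v_0(\kappa^\times)\simeq|K^\times|$.

By Lemma \ref{lemm:Weierstrass} (1), the multiplicative map $c\mapsto[c](z)$ identifies the residue fields and the value groups of $K$ and $K_z$.
It therefore induces an isomorphism $K^\times/(1+\fm)\simeq K_z^\times/(1+\fm_{K_z})$.
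Transporting $v$ along it, we obtain a homomorphism
\[
v_z\colon K_z^\times\to\Gamma .
\]
It satisfies $v_z(-1)=0$ and $v_z(t(z))=v(z)$.
If $U\in A^\times$ has image $u\in\kappa$, then $v_z(U(z))=v_0(u)$.

\begin{lemm}\label{lemm:distance}
Let $z,z'\in\fm\setminus\{0\}$.
\begin{enumerate}
\item We have $(t-[z'])(z)=0$ if and only if $t-[z]$ and $t-[z']$ generate the same ideal of $A$.
If this is not the case, put $\delta(z,z')=v_z((t-[z'])(z))$.
Then $\delta(z,z')=\delta(z',z)$.
\item If $v(z-z')=v(z)\le v(z')$, then $\delta(z,z')$ is defined and is equal to $v(z)$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) The element $(t-[z'])(z)$ lies in the maximal ideal of $A/(t-[z])$.
Hence we can write
\[
t-[z']=(t-[z])\,U'+[c]\,U
\]
with $c\in\fm$ and $U,U'\in A$, where $U$ has image $1$ in $\kappa$.
Here $c=0$ if and only if $(t-[z'])(z)=0$.
Reducing to $\kappa[[t]]$ gives $\ol{U'}=1$, so $U'$ is also a unit with image $1$ in $\kappa$.
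This proves the first assertion.
If $c\neq0$, evaluation at $z$ and at $z'$ shows that $\delta(z,z')=v(c)=\delta(z',z)$.

(2) We have $z'/z\in R$ and $(t-[z'])(z)=t(z)\cdot(1-[z'/z])(z)$.
The elements $1-[z'/z]\in A$ and $1-z'/z\in R$ have the same image in $\kappa$.
Since $v(1-z'/z)=0$, this image is nonzero and $v_0$ vanishes on it.
\end{proof}

\subsection{Rigidity}
The following theorem is the main step of the paper.

\begin{thm}\label{thm:rigid}
Let $y\in A[1/t]^m$.
Assume that all the reductions $\ol{f_j(y)}\in\kappa(\!(t)\!)$ are nonzero, and that their leading coefficients $u_1,\dots,u_m$ are algebraically independent over $k$.
If the equality
\[
\ord f_j(y)=\ord\ol{f_j(y)}
\]
holds for all frozen $j$, then it holds for all $j$.
\end{thm}
\begin{proof}
We abbreviate $f_j(y)$ to $f_j$ and $h_j(y)$ to $h_j$, and put $o_j=\ord f_j$ and $q_j=\ord\bar f_j$.
We call $z\in\fm\setminus\{0\}$ a zero of $f_j$ if $f_j(z)=0$.

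\smallskip
\noindent\emph{Step 1. We may assume that no two of the $f_j$ have a common zero.}
For large $M$, adding an element of $t^MA^m$ to $y$ does not change the digits of $f_j$ in degrees at most $q_j$.
Thus it does not change $o_j$, $q_j$ or $u_j$.

Suppose that no two of $f_1,\dots,f_{j-1}$ have a common zero.
By Lemma \ref{lemm:Weierstrass} (2) and Lemma \ref{lemm:distance} (1), their zeros $z$ define only finitely many ideals $(t-[z])$.
Replace $y_j$ by $y_j+ct^M$ with $c\in\ZZ$.
This does not affect $f_1,\dots,f_{j-1}$.
By (\ref{eqn:triangular}), the new value of $f_j$ at such a zero $z$ is
\[
f_{j^-}(z)\bigl(y_j(z)+c\,t(z)^M\bigr)+h_j(z).
\]
The field $K_z$ has characteristic zero, so by Lemma \ref{lemm:cluster} (3) this vanishes for at most one $c$.
We choose $c$ outside a finite set, and conclude by induction on $j$.

\smallskip
\noindent\emph{Step 2. The outermost zeros.}
By algebraic independence, there is a valuation of $k(u_1,\dots,u_m)$ for which the values of the $u_j$ are linearly independent over $\ZZ$.
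Extend it to a valuation $v_0$ of $\kappa$, and define $v$, $v_z$ and $\delta$ as above.
Choose factorizations
\[
f_j=t^{o_j}U_j\prod_{z\in\mathcal R_j}(t-[z])
\]
as in Lemma \ref{lemm:Weierstrass}, where $\mathcal R_j$ is a multiset with $q_j-o_j$ elements.
It is empty for frozen $j$.

Suppose that some $\mathcal R_j$ is nonempty.
Take $z_0\in\bigcup_j\mathcal R_j$ for which $\varrho=v(z_0)$ is minimal, and put
\[
\mathcal C_j=\{z\in\mathcal R_j\mid v(z-z_0)>\varrho\},\qquad n_j=\#\mathcal C_j .
\]
Here $v(0)=\infty$, and elements are counted with multiplicity.
The $n_j$ are not all zero, and they vanish for frozen $j$.

Let $z\in\mathcal C_j$ and $l\ne j$.
Then $v(z)=\varrho$.
For $z'\in\mathcal R_l\setminus\mathcal C_l$, we have $v(z')\ge\varrho$ and $v(z'-z_0)=\varrho$.
Hence $v(z-z')=\varrho$, and $\delta(z,z')=\varrho$ by Lemma \ref{lemm:distance} (2).
For $z'\in\mathcal C_l$, the element $\delta(z,z')$ is defined by Step 1.
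It follows that
\begin{equation}\label{eqn:value}
v_z(f_l(z))=v_0(u_l)+(q_l-n_l)\varrho+\sum_{z'\in\mathcal C_l}\delta(z,z').
\end{equation}

\smallskip
\noindent\emph{Step 3. Summation.}
By Step 1 and Lemma \ref{lemm:cluster} (4), every $z\in\mathcal C_j$ satisfies
\[
\sum_{l\ne j}\varepsilon_{jl}\,v_z(f_l(z))=0 .
\]
Multiply this by $\sigma_{i_j}$, and sum over all mutable $j$ and all $z\in\mathcal C_j$.
Put $\chi_l=\sum_j\sigma_{i_j}n_j\varepsilon_{jl}$.
By (\ref{eqn:value}), we obtain
\[
\sum_l\chi_l\,v_0(u_l)+\Bigl(\sum_l\chi_l(q_l-n_l)\Bigr)\varrho
+\sum_{\substack{j\ne l\\ \text{mutable}}}\sigma_{i_j}\varepsilon_{jl}\sum_{z\in\mathcal C_j}\sum_{z'\in\mathcal C_l}\delta(z,z')=0 .
\]
The last term vanishes, because $\sigma_{i_j}\varepsilon_{jl}$ is skew-symmetric and $\delta$ is symmetric.

Since $z_0\in\fm$, the image of $\varrho$ in the torsion-free group $\Gamma/v_0(\kappa^\times)$ is nonzero.
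Therefore the coefficient of $\varrho$ is zero, and $\sum_l\chi_lv_0(u_l)=0$.
By the choice of $v_0$, all the $\chi_l$ vanish.
By Lemma \ref{lemm:cluster} (2), all the $n_j$ vanish, which is a contradiction.
\end{proof}

\section{Specialization of Mirkovi\'c--Vilonen cycles}\label{sec:cycles}
We now relate the MV cycles to the schemes $C_{q,M}$ and prove Theorem \ref{thm:cycles}.

\subsection{A chart of the convolution variety}
Fix a reduced word of $w_0$, and let $(i_1,\dots,i_m)$ be the concatenation of $n$ copies of it.
The frozen indices then correspond to the elements of $I$, and the frozen variables are the $\Delta_i(g_m)$.
Write $\mathbf B(y)$ for the product of the $B_i(y_j)$ along one copy of the reduced word.
Then $\mathbf B(y)\bar w_0^{-1}$ is an ordered product of elements of the positive root subgroups, one for each positive root, with coordinates $\pm y_j$.
In particular, $y\mapsto\mathbf B(y)\bar w_0^{-1}$ is an isomorphism from an affine space onto $N$.

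Put $P=(L^+N)^n$.
For $\gamma=(\gamma_1,\dots,\gamma_n)\in P$, define
\[
E_0=\bar w_0,\qquad E_r=E_{r-1}\gamma_rt^{\lambda_r}\bar w_0,
\]
and define $\Phi\colon P\to X$ by $\Phi(\gamma)=(E_1L^+G,\dots,E_nL^+G)$.
Replacing $\gamma_r$ by $\gamma_rt^{\lambda_r}\gamma' t^{-\lambda_r}$ with $\gamma'\in L^+N$ replaces $E_r$ by $E_r\bar w_0^{-1}\gamma'\bar w_0$.
Thus:
\begin{equation}\label{eqn:freedom}
\begin{gathered}
\text{by changing $\gamma_r$, we can multiply $E_r$ on the right by}\\
\text{any element of $L^+N^-$, without changing $L_1,\dots,L_r$.}
\end{gathered}
\end{equation}

Put $\tau_0=0$, $\tau_r=w_0(\tau_{r-1}+\lambda_r)$ and $\tau=\tau_n$.
Define $y=(y^{(1)},\dots,y^{(n)})$ by
\[
t^{\tau_{r-1}}\gamma_rt^{-\tau_{r-1}}=\mathbf B(y^{(r)})\bar w_0^{-1}.
\]
By induction, $E_r=\bar w_0\mathbf B(y^{(1)})\cdots\mathbf B(y^{(r)})t^{\tau_r}$.
In particular,
\begin{equation}\label{eqn:En}
E_n=\bar w_0\,g_m(y)\,t^\tau .
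\end{equation}
The coordinates $y$ identify $P$ with $\prod_{j=1}^mt^{e_j}\DD$.
Here the $e_j$ in the $r$-th block are the pairings of $\tau_{r-1}$ with the positive roots.
Summing the equalities $\langle\rho,\tau_{r-1}+\tau_r+\lambda_r\rangle=0$ over $r$, we get $\sum_je_j=-\langle\rho,|\ul|+\tau\rangle$.
For large $M$, the closed subscheme $P_M=\prod_jt^{e_j}\DD/t^M\DD$ of $J_M$ is therefore an affine space of relative dimension
\begin{equation}\label{eqn:dimP}
mM+\langle\rho,|\ul|+\tau\rangle .
\end{equation}

\begin{lemm}\label{lemm:chart}
For sufficiently large $M$, the map $\Phi$ factors through a map $\Phi_M\colon P_M\to X$.
This map is the composition of an open immersion $P_M\to X\times\Aff^D$, for some $D$, with the projection.
Its image meets every MV cycle over $s$ or $\eb$.
\end{lemm}
\begin{proof}
Call a morphism elementary if it is an open immersion into a trivial affine space bundle followed by the projection.
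This property is stable under composition and base change.
By (\ref{eqn:opencell}), the orbit map from a sufficiently deep truncation of $L^+N$ to $\Gr^\lambda$ is elementary.

We use induction on $n$.
Let $X'$ and $P'_M$ be the spaces attached to $(\lambda_1,\dots,\lambda_{n-1})$.
Some congruence subgroup of $L^+G$ acts trivially on $\Gr^{\lambda_n}$.
For large $M$, the coset of $E_{n-1}$ modulo this subgroup depends only on the point of $P'_M$.
Hence $E_{n-1}$ gives an isomorphism $P'_M\times_S\Gr^{\lambda_n}\simeq P'_M\times_{X'}X$, and $\Phi$ factors as
\[
P\to P_M\to P'_M\times_S\Gr^{\lambda_n}\simeq P'_M\times_{X'}X\to X .
\]
The second arrow is a base change of the above orbit map, and the last arrow is a base change of $P'_M\to X'$.
So $\Phi_M$ is elementary.

Let $(L_1,\dots,L_n)$ be a geometric point of $X$ with $L_1\in\bar w_0\Omega^{\lambda_1}$.
Then we can choose $\gamma_1$ with $E_1L^+G=L_1$.
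Suppose that $\gamma_1,\dots,\gamma_r$ giving $L_1,\dots,L_r$ are chosen.
By (\ref{eqn:meets}) and (\ref{eqn:freedom}), we can arrange that $E_r^{-1}L_{r+1}\in\Omega^{\lambda_{r+1}}$, and then choose $\gamma_{r+1}$.
Thus the point is in the image of $\Phi$.
By (\ref{eqn:meets}) again, the image meets every $L^+N$-orbit.
Each MV cycle is stable under the connected group $L^+N$, so it meets the image.
\end{proof}

Since $\mu$ is a weight of $V_{\ul}$, the cocharacter $w_0\mu-\tau$ lies in the coroot lattice.
Put $\theta_i=\langle\omega_i,w_0\mu-\tau\rangle$.
Then
\begin{equation}\label{eqn:theta}
\sum_i\theta_i=-\langle\rho,\mu+\tau\rangle .
\end{equation}

\begin{lemm}\label{lemm:frozen}
At every geometric point of $\Phi^{-1}(Y)$, we have $\ord\Delta_i(g_m)\ge\theta_i$ for all $i$.
Every nonempty geometric fiber of $\Phi^{-1}(Y)\to Y$ contains a point where equality holds for all $i$.
\end{lemm}
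\begin{proof}
We omit the field of definition of the point from the notation.
By (\ref{eqn:En}), the condition $L_n\in\Sigma_\mu$ means that $g_mt^\tau\in u^-t^{w_0\mu}G(\DD)$ for some $u^-\in N^-(\KK)$.
Using the conjugation action of $T$ on $G^{\mathrm{sc}}$, define $h\in G^{\mathrm{sc}}(\KK)$ by
\[
g_m=u^-\,t^{w_0\mu-\tau}\,(t^\tau ht^{-\tau}).
\]
The image of $h$ lies in $G(\DD)$, and $G^{\mathrm{sc}}\to G$ is finite, so $h\in G^{\mathrm{sc}}(\DD)$.
Since $\Delta_i$ is invariant under conjugation by $T$, we get $\Delta_i(g_m)=t^{\theta_i}\Delta_i(h)$.
This gives the inequality.

By (\ref{eqn:freedom}), moving in the fiber allows us to multiply $h$ on the right by any element of $N^-(\DD)$.
As in the proof of (\ref{eqn:meets}), we can thereby move $h$ modulo $t$ into the big cell, where no $\Delta_i$ vanishes.
\end{proof}

\subsection{Parametrization of the cycles}
\begin{prop}\label{prop:param}
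Let $x\in\{s,\eb\}$.
For each MV cycle $Z$ over $x$, there is a unique $q=q(Z)\in\ZZ^m$ such that $\Phi_M^{-1}(Z)$ and $(C_{q,M})_x$ have the same generic point for all large $M$.
The frozen entries of $q(Z)$ are the $\theta_i$.
The map $Z\mapsto q(Z)$ is injective on the MV cycles over $x$.
\end{prop}
\begin{proof}
By Lemma \ref{lemm:chart}, $\Phi_M^{-1}(Z)$ is a nonempty open subset of $Z\times\Aff^D$.
It is thus irreducible, and its codimension in $(P_M)_x$ is $\langle2\rho,|\ul|\rangle-d=\langle\rho,|\ul|-\mu\rangle$.
By (\ref{eqn:dimP}) and (\ref{eqn:theta}),
\[
\dim\Phi_M^{-1}(Z)=mM-\sum_i\theta_i .
\]

The scheme $\Phi^{-1}(Z)$ is the product of $\Phi_M^{-1}(Z)$ with an infinite-dimensional affine space, so it is also irreducible.
Let $y$ be its generic point.
By (\ref{eqn:triangular}), $f_j$ is a nonzero polynomial over any field.
It cannot vanish on a whole coset of $t^M\DD^m$, and hence $f_j(y)\ne0$.
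Put $q_j=\ord f_j(y)$.
This is the minimum of $\ord f_j$ on $\Phi^{-1}(Z)$, so the frozen entries of $q$ are the $\theta_i$ by Lemma \ref{lemm:frozen}.

For large $M$, the generic point of $\Phi_M^{-1}(Z)$ lies in $(C_{q,M})_x$.
By Lemma \ref{lemm:Cq}, the latter is irreducible of dimension $mM-\sum_i\theta_i$.
So the two generic points agree.
Uniqueness holds since the $C_q$ are pairwise disjoint.
Injectivity holds since $\Phi_M$ maps the generic point of $(C_{q,M})_x$ to that of $Z$.
\end{proof}

\subsection{Irreducibility of the special fiber}
Fix $M$ large enough for the finitely many MV cycles over $s$ and $\eb$.
Let $Z$ be an MV cycle over $\eb$, and put $q=q(Z)$.
The scheme $C_{q,M}$ is integral, and its generic point lies in the closed subscheme $P_M$.
Hence $C_{q,M}\subset P_M$.
Let $\cZ\subset\ol X$ be the reduced closure of $\Phi_M(C_{q,M})$.
It is integral, it is contained in $Y^+$, and $\cZ_{\eb}$ is the closure of $Z$.

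\begin{thm}\label{thm:specialization}
\begin{enumerate}
\item The scheme $C_{q,M}$ is an open subscheme of $\cZ\times\Aff^D$.
\item There is a unique MV cycle $Z'$ over $s$ with $q(Z')=q$, and the underlying set of $\cZ_s$ is the closure of $Z'$.
\item The map $Z\mapsto Z'$ is a bijection.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Lemma \ref{lemm:chart}, the scheme $\tilde\cZ=\Phi_M^{-1}(\cZ)$ is open in $\cZ\times\Aff^D$.
So it is an integral closed subscheme of $P_M$.
By Proposition \ref{prop:param}, it has the same generic point as the locally closed subscheme $C_{q,M}$.
Hence $C_{q,M}$ is open in $\tilde\cZ$.

(2) Since $\cZ$ is integral, and is projective and dominant over $S$, the fiber $\cZ_s$ is nonempty of pure dimension $d$.
By \S\ref{ssc:Gr}, each of its irreducible components is the closure of an MV cycle $Z'$ over $s$.
In view of the injectivity in Proposition \ref{prop:param}, it suffices to show that $q(Z')=q$ for each such $Z'$.

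Let $\xi\in\tilde\cZ$ be the generic point of $\Phi_M^{-1}(Z')$.
There is a rank one valuation ring of the function field of $\tilde\cZ$ which dominates the local ring at $\xi$.
Indeed, one can take a discrete valuation on a finite type model.
Extending it to an algebraic closure and completing, we obtain $K$ and $R$ as in \S\ref{sec:rigid}, together with a map $\Spec R\to\tilde\cZ$.
This map sends the generic point to the generic point, and the closed point to $\xi$.
Lift it to $y\in P(R)\subset\KK(R)^m$ by setting the remaining digits equal to zero.

Over $K$, the point $y$ lies in $C_q$.
Over $\kappa$, it lies above the generic point of $(C_{q(Z'),M})_s$.
By Lemma \ref{lemm:Cq}, we have
\[
\ord f_j(y)=q_j,\qquad\ord\ol{f_j(y)}=q(Z')_j,
\]
and the leading coefficients of the $\ol{f_j(y)}$ are algebraically independent over $k$.
The frozen entries of $q$ and $q(Z')$ agree by Proposition \ref{prop:param}.
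Theorem \ref{thm:rigid} now gives $q(Z')=q$.

(3) The map preserves $q$, so it is injective.
Both sets have $\dim V_{\ul}(\mu)$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycles}]
The irreducibility and the bijections are contained in Theorem \ref{thm:specialization}.
In case (E), the scheme $C_{q,M}$ and the map $\Phi_M$ are defined over $\ZZ$.
Hence $Z$ is defined over $\QQ$, and $\cZ$ is the base change to $S$ of its closure over $\ZZ$.
By Theorem \ref{thm:specialization} (1), $\cZ_s\times\Aff^D$ contains the nonempty smooth open subscheme $(C_{q,M})_s$.
Therefore $\cZ_s$ is generically reduced.
\end{proof}

\section{Comparison of the bases}\label{sec:bases}
\subsection{Satake category over $S$}
We first recall why the Satake category is constant over $S$.
Let $\mathcal D_S$ be the category of $L^+G$-equivariant $\Qlb$-complexes on $\Gr$ which have bounded support and are universally locally acyclic (ULA) over $S$.
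Let $\Sat_S\subset\mathcal D_S$ consist of the objects with perverse fibers.
Both are monoidal under convolution.

\begin{prop}\label{prop:SatS}
For $x\in\{s,\eb\}$, the restriction functor $\Sat_S\to\Sat_x$ is a monoidal equivalence.
\end{prop}
\begin{proof}
This is the argument of \cite[Corollary VI.6.7]{FS}, which is carried out for the family (M) in \cite{Ban1}.
See also \cite{CvdHS} for (E).
We recall it for both cases.

Let $j_\lambda\colon\Gr^\lambda\to\Gr$ be the inclusion.
The Demazure resolutions and their closed boundary strata are smooth and proper over $S$.
So the extension by zero of the constant sheaf on an Iwahori orbit is ULA, and hence so is $j_{\lambda!}\Qlb$.
An equivariant ULA complex on $\Gr^\lambda$ has constant cohomology sheaves.
By induction on the support, the $j_{\lambda!}\Qlb$ generate $\mathcal D_S$.
By relative Verdier duality, the $Rj_{\lambda*}\Qlb$ also generate it, and their formation commutes with base change.

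The complex $R\Hom(j_{\lambda!}\Qlb,Rj_{\lambda'*}\Qlb)$ is zero for $\lambda\ne\lambda'$.
For $\lambda=\lambda'$, it is the cohomology of the classifying stack of a Levi subgroup of $Q_\lambda$, which is the same over $S$ and over $x$.
Thus restriction to $x$ is an equivalence from $\mathcal D_S$ to the equivariant constructible derived category of $\Gr_x$.

Finally, an object of $\mathcal D_S$ and its dual have constant cohomology sheaves on each $\Gr^\lambda$.
So one fiber is perverse if and only if the other is.
Convolution commutes with restriction by proper base change.
\end{proof}

Let $\mathcal I_\lambda\in\Sat_S$ be the simple object with a given identification $\mathcal I_\lambda|_{\Gr^\lambda}=\Qlb[\langle2\rho,\lambda\rangle]$ and with support $\Gr^{\le\lambda}$.
Both of its fibers are $\IC_\lambda$.
For a scheme $W$ over $S$, we write $\cH^j_c(W,-)$ for the $j$-th direct image with proper support along $W\to S$.
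For $\cA\in\Sat_S$, the sheaves $\cH_c^j(\Gr,\cA)$ are constant, since $\cA$ is ULA with proper support.
Their specialization maps give a natural isomorphism
\[
\phi_{\cA}\colon H(\cA_s)\simeq H(\cA_{\eb}).
\]

\begin{lemm}\label{lemm:phi}
The isomorphism $\phi$ is monoidal.
It preserves the weight decompositions, and on the weight space of $\mu$ it is the specialization map of the sheaf $\cH_c^{\langle2\rho,\mu\rangle}(\Sigma_\mu,\cA)$.
\end{lemm}
\begin{proof}
For monoidality, we argue as in \cite[Lemma 3.2]{Ban2}.
Restriction from $\Gr$ to either fiber is an isomorphism on the ordinary cohomology of objects of $\Sat_S$.
The same holds for equivariant cohomology, since the cohomology of the classifying stack of $G$ is constant over $S$.
The map (\ref{eqn:cup}) is built from pullbacks and cup products.
It is therefore defined over $S$ and commutes with both restrictions.
Hence the monoidal structures on the two fiber functors correspond under $\phi$.

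By proper base change, $\cH_c^j(\Sigma_\mu,\cA)=0$ for $j\ne\langle2\rho,\mu\rangle$.
The parity of $\langle2\rho,\mu\rangle$ is constant on each connected component of $\Gr$.
So the filtration by semi-infinite orbits gives an isomorphism
\[
\cH_c^j(\Gr,\cA)\simeq\bigoplus_{\langle2\rho,\mu\rangle=j}\cH_c^j(\Sigma_\mu,\cA)
\]
of sheaves on $S$.
Its stalks are the weight decompositions.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We first compare the two fibers of one family.
By Proposition \ref{prop:SatS} and Lemma \ref{lemm:phi}, $\phi$ induces an isomorphism between the dual groups over $s$ and over $\eb$ which is the identity on $\wh T$.
The maps $\phi_\lambda=\phi_{\mathcal I_\lambda}$ are equivariant for it.
For $\cA=\mathcal I_{\lambda_1}\star\dots\star\mathcal I_{\lambda_n}$, we have $\phi_\cA=\phi_{\lambda_1}\otimes\dots\otimes\phi_{\lambda_n}$.

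Extension by zero from $X$ gives a morphism of sheaves
\[
\cH_c^{2d}(Y,\Qlb)\to\cH_c^{\langle2\rho,\mu\rangle}(\Sigma_\mu,\cA)
\]
whose stalks are the isomorphisms (\ref{eqn:MViso}).
Thus, on the weight space of $\mu$, the map $\phi_\cA$ is the specialization map of $\cH_c^{2d}(Y,\Qlb)$.

Let $Z$, $\cZ$ and $Z'$ be as in Theorem \ref{thm:specialization}.
Consider the following morphism of sheaves on $S$:
\begin{align*}
\cH^{2d}_c(Y,\Qlb)&\simeq\cH^{2d}_c(Y^+,\Qlb)\to\cH_c^{2d}(\cZ,\Qlb)\simeq\cH_c^{2d+2D}(\cZ\times\Aff^D,\Qlb)\\
&\simeq\cH_c^{2d+2D}(C_{q,M},\Qlb)\to\Qlb .
\end{align*}
The first isomorphism comes from the dimension estimates in \S\ref{ssc:Gr}.
The third holds because $C_{q,M}$ is open in $\cZ\times\Aff^D$ and dense in both fibers, by Theorem \ref{thm:specialization}.
The last arrow is the trace map of the product of a torus and an affine space in Lemma \ref{lemm:Cq}.

The stalks of this morphism are $\int_{Z'}$ at $s$ and $\int_Z$ at $\eb$, up to powers of $p$ in case (M).
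Therefore $\int_Z\circ\,\phi_\cA=\int_{Z'}$ for every $Z$, with the same proviso.
Since $Z\mapsto Z'$ is bijective, we conclude that $\phi_\cA(b_{Z'})=b_Z$ in case (E), and that $\phi_\cA(b_{Z'})\in p^{\ZZ}\,b_Z$ in case (M).

The Satake category, its fiber functor and the MV bases do not change under an extension of algebraically closed base fields.
Passing to the perfection affects only the normalization by powers of $p$.
Hence case (E), for all $p$, proves the theorem for $\cK=k'(\!(t)\!)$.
Case (M) compares $\breve F$ with $\ol{\mathbb F}_p(\!(t)\!)$, and composing it with case (E) proves the theorem for $\cK=\breve F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Satake}]
Take $\mu=w_0\nu$, so that $\Sigma_\mu\cap\Gr^{\le\nu}=\{t^\mu\}$ and $d=\langle\rho,|\ul|-\nu\rangle$.
For $x\in\{s,\eb\}$, taking the stalk at $t^\mu$ gives an isomorphism
\[
\Hom_{\wh G}(V_{\ul},V_\nu)\simeq H^{2d}(\pr^{-1}(t^\mu)_x,\Qlb)^* .
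\]
The basis in question corresponds to the trace maps of the $d$-dimensional components of $\pr^{-1}(t^\mu)_x$.
By \S\ref{ssc:Gr}, these components are the closures of the MV cycles $Z$ contained in $\pr^{-1}(t^\mu)$.
The homomorphism attached to $Z$ is the unique one which induces $\int_Z\colon V_{\ul}(\mu)\to V_\nu(\mu)=\Qlb$.

If $Z$ is such a cycle over $\eb$, then $\cZ\subset\pr^{-1}(t^\mu)$, and so $Z'$ is such a cycle over $s$.
The number of these cycles is the same in both fibers.
Now the claim follows from the equality $\int_Z\circ\,\phi_\cA=\int_{Z'}$ in the preceding proof.
\end{proof}

\section{Characteristic cycles of Schubert varieties}\label{sec:CC}
In this last section, we take $G=\mathrm{GL}_n$ and work over $\ZZ$.
Let $\Fl$ be the flag variety, of relative dimension $d=n(n-1)/2$.
We identify $T^*\Fl$ with the scheme of pairs $(F_\bullet,e)$ of a complete flag and an endomorphism with $eF_j\subset F_{j-1}$.
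Let $\Lambda\subset T^*\Fl$ be the closed subset where $e$ is strictly upper triangular.
It is the union of the conormal bundles $\Lambda_w\simeq\Aff^d_\ZZ$ of the Schubert cells.
Let $\ol\Lambda_w$ be the closure of $\Lambda_w$.

\begin{lemm}\label{lemm:conormal}
For every $p$, the cycle of the fiber $(\ol\Lambda_w)_{\mathbb F_p}$ is the closure of $(\Lambda_w)_{\mathbb F_p}$, with multiplicity one.
\end{lemm}
\begin{proof}
Take $\lambda_1=\dots=\lambda_n=(1,0,\dots,0)$ and $\mu=(1,\dots,1)$.
Then $X=\ol X$ classifies the chains of lattices $R[[t]]^n=L_0\supset L_1\supset\dots\supset L_n$ whose successive quotients are invertible $R$-modules killed by $t$.
As in \cite{Lus}, the open subscheme where $R^n\to L_0/L_n$ is an isomorphism is $T^*\Fl$.
Here $e$ is multiplication by $t$, and $L_n=(t-e)L_0$.

If $e$ is strictly upper triangular, then $t-e=(1-t^{-1}e)t^\mu\in LN\cdot t^\mu$.
Hence $\Lambda\subset Y$.
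Since $\langle\rho,|\ul|+\mu\rangle=d$, each $(\Lambda_w)_{\ol\QQ}$ is dense in an MV cycle.
By Theorem \ref{thm:cycles} (1), the fiber $(\ol\Lambda_w)_{\mathbb F_p}$ is irreducible and generically reduced of dimension $d$.
It contains $(\Lambda_w)_{\mathbb F_p}$, and the lemma follows.
\end{proof}

We use the characteristic cycle $CC$ of Saito \cite{Sai1}, extended to $\Qlb$-coefficients as in \cite{UYZ}.
We need the following case of \cite[Theorem 2.2.5]{Sai2}.
Let $f\colon W\to W'$ be a morphism of smooth projective varieties over a perfect field.
Let $f_\circ(0)\subset T^*W'$ be the set of covectors that kill the image of $df$ at some point of $W$.
If $\dim f_\circ(0)\le\dim W'$, then
\[
CC(Rf_*\Qlb[\dim W])=f_![0].
\]
The right-hand side is the refined pullback of the zero section along $W\times_{W'}T^*W'\to T^*W$, pushed forward to $f_\circ(0)$.

\begin{proof}[Proof of Corollary \ref{cor:CC}]
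For each $w$, let $f_w\colon W_w\to\Fl$ be a Bott--Samelson resolution over $\ZZ$ of the Schubert variety of $w$.
It is equivariant for the Borel subgroup, so $f_{w\circ}(0)\subset\Lambda$ over every field.
Thus the above formula applies in every characteristic.

Refined pullback and proper pushforward commute with specialization \cite[\S 20.3]{Ful}.
So the class $f_{w!}[0]$ in the Chow group $\mathrm{CH}_d(\Lambda_{\mathbb F_p})$ is the specialization of the corresponding class in $\mathrm{CH}_d(\Lambda_\QQ)$.
Each of these groups is free on the closures of the conormal bundles.
By Lemma \ref{lemm:conormal}, specialization maps one basis to the other, preserving the labels.
Hence the multiplicities in $CC(Rf_{w*}\Qlb[\dim W_w])$ are independent of the characteristic.

In the Grothendieck group, the classes of the complexes $Rf_{w*}\Qlb[\dim W_w]$ and those of the intersection complexes are related by a unitriangular matrix.
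By \cite{KL}, this matrix is computed in the Hecke algebra, so it is also independent of the characteristic.
The corollary follows from the additivity of $CC$.
\end{proof}

\end{document}
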